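\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\bs}{\backslash}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\id}{\mathbf{1}}
\newcommand{\half}{\tfrac{1}{2}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\aabs}[1]{\lVert#1\rVert}

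\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Twisted linear periods and a unitary period on $\GSpin_{4n+2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By comparing two relative trace formulae, Xue and Zhang showed under local
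hypotheses that a nonzero twisted linear period on $\GL_n(D)$ forces a central
$L$-value to be nonzero and determines the local root numbers. We give a
shorter proof, which also dispenses with their ellipticity hypothesis. The
$L$-functions are reached by integrating one truncated Eisenstein series over
a unitary group. The root numbers are then read off from the global functional
equation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Linear periods}
Fix a quadratic extension $E/F$ of number fields, with quadratic character
$\eta$, and a quaternion algebra $D$ over $F$, split or not, that contains
$E$. Put $G=\GL_n(D)$ and $H=\Res_{E/F}\GL_n$, and write $Z$ for the center of
$G$. Let $\chi$ be a Hecke character of $E$ and $\xi$ its restriction to
$\bA_F^\times$. On an irreducible cuspidal automorphic representation $\pi$ of
$G(\bA_F)$ with central character $\omega=\xi^{-n}$ we have the twisted linear
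period
    \[
    P_\chi(\varphi)=\int_{Z(\bA_F)H(F)\bs H(\bA_F)}\varphi(h)\chi(\det h)\rd h .
    \]
Write $\pi_0$ for the Jacquet--Langlands transfer of $\pi$ to
$\GL_{2n}(\bA_F)$ and $\pi_{0,E}$ for its base change to $E$. At a place $v$,
let $\phi_v$ be the Langlands parameter of $\pi_v$ and $r_v$ the split rank of
$G$ over $F_v$.

\begin{theorem}\label{thm:main}
Suppose that $\pi_0$ is cuspidal and that $P_\chi$ does not vanish on $\pi$.
\begin{enumerate}
\item We have $L(\frac12,\pi_{0,E}\otimes\chi)\neq0$, and $s=1$ is a simple
    pole of $L(s,\pi_0,\wedge^2\otimes\xi)$.
\item At every place $v$, the parameter $\phi_v$ factors through
    $\GSp_{2n}(\C)$ with similitude character $\xi_v^{-1}$.
\item At every place $v$ that is finite or splits in $E$,
    \begin{equation}\label{eq:sign}
    \epsilon(\half,\phi_v\otimes\Ind_{E_v}^{F_v}\chi_v)\,
    \chi_v(-1)^n\,\eta_v(-1)^n=(-1)^{r_v}.
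    \end{equation}
\end{enumerate}
\end{theorem}

This contains the main theorem of Xue and Zhang~\cite[Theorem~1.4]{XZ}. They
assume in addition that $\pi_{0,E}$ is cuspidal, that one local component of
$\pi$ is $H$-elliptic, and that all archimedean places split in $E$. Under the
last assumption (3) covers every place. Their partial
converse~\cite[Theorem~1.5]{XZ} is a separate result, which we do not treat.

For $n=1$ the theorem goes back to Waldspurger~\cite{W}, Tunnell and Saito.
For trivial $\chi$, part (1) was proved by Pollack, Wan and Zydor~\cite{PWZ}
for $\GL_{2n}$, and by Matringe, Offen and Yang~\cite{MOY} for all its inner
forms, as one half of a local-global principle. Parts (2) and (3) were
predicted by Prasad and Takloo-Bighash~\cite{PTB}. Xue and Yan~\cite{XY}
proved them for all distinguished representations of $p$-adic $\GL_n(D)$,
using the trace formula of~\cite{XZ}. For general $n$ and $\chi$ we know of no
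earlier proof that avoids this trace formula.

\begin{remark}
Parts (2) and (3) are normalized as in~\cite[Conjecture~1.1]{XY}. The 2022
version of~\cite{XZ} writes $\xi_v$ for the similitude character and does not
display the factor $\chi_v(-1)^n$, which has to be read as part of its root
number. Principal series of $\GL_2$ show that the normalization above is
forced, cf.~\eqref{eq:conversion} and~\eqref{eq:pair}.
\end{remark}

\begin{remark}
At a real place that does not split in $E$, the identity~\eqref{eq:sign} is a
local theorem of Suzuki and Tamori~\cite{ST}. We do not use it.
\end{remark}

\subsection{The unitary period}
Part (1) is proved by the residue method of Jacquet and Rallis~\cite{JR}. In
this method one realizes $G$ inside a Levi subgroup of a larger group, and
shows that a nonzero period forces an Eisenstein series to have a pole. The
closest earlier argument is that of~\cite{PWZ}, where the larger group is
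$\Sp_{4n}$ and the integration is over $\Res_{E/F}\Sp_{2n}$. That subgroup has
no characters, so it leaves no room for $\chi$.

We use instead a form of $\GSpin_{4n+2}$ with Levi subgroup $G\times E^\times$.
The constant term of the Eisenstein series attached to
$\pi\boxtimes\chi^{-1}$ involves
    \[
    L(s,\pi_{0,E}\otimes\chi)\,L(2s,\pi_0,\wedge^2\otimes\xi),
    \]
so a pole at $s=\frac12$ gives both assertions of (1) at once. For split $D$
this Eisenstein series is familiar from twisted automorphic
descent~\cite{JLXZ,Yan}. We integrate its truncation over the preimage of
$\U_{2n+1}\subset\SO_{4n+2}$, a group that does carry the character $\chi$.
Only one orbit contributes, and it produces $P_\chi$ together with a pole at
$s=\frac12$. Part (2) follows from (1) by known results on functoriality, as
it does in~\cite{XZ}.

For part (3) we follow an idea of Prasad~\cite{Pra}. By (1) the global root
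number is $1$, so \eqref{eq:sign} holds at one place once it holds at all the
others. It therefore suffices to reduce to square integrable representations,
and to globalize these with a nonzero period and little ramification. The
reduction is an easy case of the classification of distinguished standard
modules~\cite{Suz,XY}. The globalization is modeled on the Burger--Sarnak
argument~\cite{BS} in the form given by Sakellaridis and
Venkatesh~\cite[\S16]{SV}, with the representation isolated by bounds towards
the Ramanujan conjecture as in~\cite[Appendix~A]{ILM}. We prove both steps in
full. As far as we know, the new points are the choice of the unitary period
and the estimate~\eqref{eq:increment}, which deals with the noncompactness of
$Z(\bA_F)H(F)\bs H(\bA_F)$ in the globalization.

The proof uses no transfer of orbital integrals, fundamental lemma,
archimedean multipliers, germ expansions or uniqueness of local periods.

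\subsection{Notation and Convention}
We write $\bA=\bA_F$ and $[H]=Z(\bA)H(F)\bs H(\bA)$, and we abbreviate
$\chi(\det h)$ to $\chi(h)$. The reduced norm is denoted by $\nu$. We put
$\pi^*=\pi^\vee\otimes(\xi\circ\nu)^{-1}$, both globally and locally.

Replacing $(\pi,\chi)$ by $(\pi\otimes\abs{\nu}^a,\chi\abs{\cdot}_E^{-a})$
does not affect Theorem~\ref{thm:main}. So $\chi$, and with it $\pi$, is always
taken to be unitary.

Write $D=E\oplus Ej$, where $j^2=d\in F^\times$ and $jx=\overline{x}j$ for
$x\in E$. Then $G$ consists of the invertible matrices
$\left(\begin{smallmatrix}A&dB\\ \overline{B}&\overline{A}\end{smallmatrix}\right)$
with $A,B\in M_n(E)$. The subgroup $H$ is given by $B=0$, and $\det h$ means
$\det A$.

Parabolic induction, written $\times$, and Jacquet modules are normalized. The
exponent $e(\delta)$ of an essentially square integrable representation
$\delta$ is the real number for which $\delta\otimes\abs{\nu}^{-e(\delta)}$ is
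unitary. A representation $\rho$ of $G(F_v)$ is \emph{distinguished} if
$\Hom_{H(F_v)}(\rho,\chi_v^{-1})\neq0$.

\section{The unitary period: the geometric side}\label{sec:geometric}

In this section and the next, $\pi$ is cuspidal with central character
$\xi^{-n}$, and $\pi_0$ is cuspidal.

\subsection{The groups}
Let $W$ and $W'$ be $E$-vector spaces with bases $e_i$ and $e_i'$, where
$-n\le i\le n$. Give $V=W\oplus W'$ the symmetric bilinear form for which $W$
and $W'$ are isotropic, $(e_i,e'_{-i})=1$, and $(e_i,e_k')=0$ if $k\neq-i$.
Let $j$ act semilinearly on $V$ by
    \[
    je_i=e_i',\qquad je_i'=de_i .
    \]
Then $V$ is a $D$-module and $(jx,jy)=d\,\overline{(x,y)}$. So conjugation by
$j$ descends $\SO(V)$, and hence $\Spin(V)$, to $F$. With these $F$-structures
put
    \[
    \bG=(\Spin(V)\times\Gm)/\mu_2 .
    \]
This is a central extension of $\SO(V)$ by $\bZ=\Gm$. By Hilbert's
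Theorem~90, the map $\bG\to\SO(V)$ is onto on rational and on adelic points.

Let $\iota$ be the involution of $V$ that is $1$ on $W$ and $-1$ on $W'$. It is
skew-adjoint and anticommutes with $j$. Its centralizer in $\SO(V)$ is the
unitary group $\U(W)$ of the hermitian form $(x,jy)$ on $W$. Let
$\bH\subset\bG$ be the preimage of $\U(W)$.

Let $L$ be the span of the $e_i$ and $e_i'$ with $i>0$, and let $V_0$ be the
span of $e_0$ and $e_0'$. The stabilizer of $L$ is a parabolic subgroup
$\bP=\bM\bU$ of $\bG$, where $\bM$ is the preimage of
$\GL(L)\times\SO(V_0)=G\times\U_1$. The intersection $\bQ=\bP\cap\bH$ is the
parabolic subgroup of $\bH$ that stabilizes the isotropic subspace $L\cap W$.

We need two characters. Let $\sigma$ be the character $(g,z)\mapsto z^2$ of
$\bG$, and let $x_i$ be the weight of the diagonal torus on $e_i$. The weights
$y_1,\dots,y_{2n}$ on $L$ are the $x_i$ and $-x_{-i}$ with $i>0$, and their
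sum is $\nu$. The weights of the spin representation are
$\frac12(\sigma+\sum\pm x_i)$. Two of them are
    \[
    \lambda=\half\Big(\sigma+\sum_i x_i\Big),\qquad
    \mu=\half(\sigma+x_0-\nu).
    \]
They are orthogonal to the coroots of $\bH$ and of $\bM$ respectively. So they
define homomorphisms $\lambda:\bH\to\Res_{E/F}\Gm$ and
$\mu:\bM\to\Res_{E/F}\Gm$, each restricting to the inclusion on $\bZ$. The
Galois conjugate of $\mu$ is $\overline{\mu}=\mu-x_0$. It follows that the
action on $L$, together with $\mu$, gives an isomorphism
    \[
    \bM\simeq G\times\Res_{E/F}\Gm ,
    \]
under which $\bM\cap\bH=H\times\Res_{E/F}\Gm$. Since
$\lambda-\mu=\sum_{i>0}x_i$, we have
    \begin{equation}\label{eq:lambda}
    \lambda(h,z)=z\det h .
    \end{equation}
The roots in $\bU$ are $y_a\pm x_0$ and $y_a+y_b$ with $a<b$. Those in
$\bU\cap\bH$ are $x_i-x_0$, $x_0-x_{-i}$ and $x_i-x_{-k}$ with $i,k>0$. Adding
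them up gives the modulus characters
    \begin{equation}\label{eq:modulus}
    \delta_{\bP}=\abs{\nu}^{2n+1},\qquad \delta_{\bQ}=\abs{\nu}^{n+1}.
    \end{equation}
The point $s=\frac12$ will come from the relation
$\delta_{\bQ}=\delta_{\bP}^{1/2}\abs{\nu}^{1/2}$.

\subsection{The truncated period}
Fix maximal compact subgroups $K\subset\bG(\bA)$ and $K_{\bH}\subset\bH(\bA)$
in good position. Put $t(g)=\abs{\nu(m)}$ for $g\in\bU(\bA)(m,z)K$. For a
function $f$ on $\bG(\bA)$ put
    \[
    f_g(m)=\abs{\nu(m)}^{-n-\frac12}f((m,1)g),\qquad m\in G(\bA).
    \]
Let $\cI(\pi)$ be the space of smooth $K$-finite functions $f$ on
$\bU(\bA)\bs\bG(\bA)$ such that $f((1,z)g)=\chi(z)^{-1}f(g)$ and $f_g\in\pi$
for all $g$. The Eisenstein series is the meromorphic continuation of
    \[
    \cE(g,f,s)=\sum_{\gamma\in\bP(F)\bs\bG(F)}f(\gamma g)\,t(\gamma g)^s .
    \]
The parabolic subgroup $\bP$ is maximal over $F$. It is conjugate to its
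opposite by the map $e_i\mapsto e_{-i}$, $e_i'\mapsto e'_{-i}$, which sends
$\nu$ to $-\nu$ and $\mu$ to $\mu+\nu$. So the constant term of $\cE$ along
$\bP$ is $ft^s+(M(s)f)t^{-s}$, with an intertwining operator
$M(s):\cI(\pi)\to\cI(\pi^*)$.

Fix a large real number $T$, and let $\Lambda^T$ be Arthur's truncation at
$t=T$. We use two standard facts, cf.~\cite{Art} and~\cite[I.2.13, IV.1]{MW}.
First, wherever $M(s)$ is holomorphic, $\Lambda^T\cE(g,f,s)$ is holomorphic in
$s$ and rapidly decreasing in $g$, locally uniformly in $s$. Second, for
$\re s$ large,
    \begin{equation}\label{eq:truncation}
    \Lambda^T\cE(g,f,s)=\sum_{\gamma\in\bP(F)\bs\bG(F)}\Theta_s(\gamma g),
    \qquad
    \Theta_s=f\,t^s\,\id_{t\le T}-(M(s)f)\,t^{-s}\,\id_{t>T}.
    \end{equation}

Put $[\bH]=\bZ(\bA)\bH(F)\bs\bH(\bA)$, a space of finite volume. For $\re s$
large, Lemma~\ref{lemma:bounded} allows us to
integrate~\eqref{eq:truncation} against $\chi\circ\lambda$ over $[\bH]$ term by
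term. The result is the sum over $\gamma\in\bP(F)\bs\bG(F)/\bH(F)$ of
    \[
    I_\gamma=\int_{\bZ(\bA)\bH_\gamma(F)\bs\bH(\bA)}
    \Theta_s(\gamma h)\chi(\lambda(h))\rd h,
    \qquad \bH_\gamma=\bH\cap\gamma^{-1}\bP\gamma .
    \]
The next lemma is proved in Subsection~\ref{subsec:global_orbits}.

\begin{lemma}\label{lemma:orbits}
If $\gamma\notin\bP(F)\bH(F)$, then $I_\gamma=0$.
\end{lemma}

\begin{prop}\label{prop:pole}
If $P_\chi$ does not vanish on $\pi$, then $M(s)$ has a pole at $s=\frac12$.
\end{prop}

\begin{proof}
For $f$ in $\cI(\pi)$ or $\cI(\pi^*)$ put
    \[
    \cP(f)=\int_{K_{\bH}}t(k)^{\frac12}P_\chi(f_k)\chi(\lambda(k))\rd k .
    \]
We compute $I_1$ using $\bH(\bA)=\bQ(\bA)K_{\bH}$. By~\eqref{eq:lambda}
and~\eqref{eq:modulus}, the first term of $\Theta_s$ contributes
    \[
    \int_{K_{\bH}}t(k)^{\frac12}\chi(\lambda(k))
    \int_{H(F)\bs H(\bA)}f_k(h)\chi(h)\,
    t(hk)^{s-\frac12}\,\id_{t(hk)\le T}\rd h\rd k .
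    \]
The function $f_k\chi$ is invariant under $Z(\bA)$, so integration over the
center gives the factor $\int_0^Tt^{s-1/2}\rd t/t$. The second term is treated
in the same way, since $\pi^*$ also has central character $\xi^{-n}$. With
suitably normalized measures, Lemma~\ref{lemma:orbits} therefore gives
    \begin{equation}\label{eq:period}
    \int_{[\bH]}\Lambda^T\cE(h,f,s)\chi(\lambda(h))\rd h
    =\frac{T^{s-\frac12}}{s-\frac12}\,\cP(f)
    -\frac{T^{-s-\frac12}}{s+\frac12}\,\cP(M(s)f).
    \end{equation}
This holds for all $s$ by meromorphic continuation. If $M(s)$ were holomorphic
at $\frac12$, the residue of~\eqref{eq:period} would give $\cP(f)=0$ for all
$f\in\cI(\pi)$. We show that this is not so.

The integrand of $\cP(f)$, regarded as a function on $\bH(\bA)$, transforms on
the left by $\delta_{\bQ}$. So $\cP(f)$ is its invariant integral over
$\bQ(\bA)\bs\bH(\bA)$. Take $\varphi\in\pi$ with $P_\chi(\varphi)\neq0$, and a
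finite set $S$ of places outside which all our data are unramified. Let
$\overline{\bU}$ be opposite to $\bU$, and take
$\beta\in C_c^\infty(\overline{\bU}(F_S))$ with $\beta\ge0$ and $\beta(1)>0$.
Let $f$ be the smooth section that is spherical outside $S$, is supported on
$\bP\overline{\bU}$ at the places in $S$, and satisfies $f_u=\beta(u)\varphi$
for $u\in\overline{\bU}(F_S)$. Integrating over the open cell of $\bQ\bs\bH$ at
the places in $S$, we find that $\cP(f)$ is a positive multiple of
    \[
    P_\chi(\varphi)\int_{(\overline{\bU}\cap\bH)(F_S)}t(u)^{\frac12}\beta(u)\rd u\neq0 .
    \]
As $\cP$ is continuous, it is also nonzero on some $K$-finite section.
\end{proof}

\section{The unitary period: the spectral side}

\subsection{Local components}
At every place $v$ we have
    \begin{equation}\label{eq:shape}
    \pi_v=\delta_1\times\cdots\times\delta_k,\qquad
    \abs{e(\delta_i)}\le\vartheta=\frac12-\frac1{4n^2+1},
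    \end{equation}
with $\delta_i$ essentially square integrable, and $\pi_v$ and $\pi_{0,v}$ have
the same parameter. For $\GL_{2n}$ this is the Luo--Rudnick--Sarnak bound,
extended to all places in~\cite{MS}. It passes to $G$ by the local-global
compatibility of the Jacquet--Langlands correspondence~\cite{Bad,BR}. Over a
$p$-adic field, any product of essentially square integrable representations
with exponents in $(-\frac12,\frac12)$ is irreducible and independent of the
order of the factors~\cite{Zel,Tad}.

\subsection{The intertwining operator}

\begin{prop}\label{prop:L}
If $M(s)$ has a pole at $s=\frac12$, then assertion (1) of
Theorem~\ref{thm:main} holds.
\end{prop}

\begin{proof}
The coroots of $y_a+x_0$, $y_a-x_0$ and $y_a+y_b$ pair with
$(\nu,\mu,\overline{\mu})$ to give
    \[
    (1,0,-1),\qquad(1,-1,0),\qquad(2,-1,-1)
    \]
respectively. At an unramified inert place the first two roots are conjugate
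and orthogonal, with rank one group $\SL_2$ over $E_v$, while the third is
rational, with rank one group $\SL_2$ over $F_v$. Take a factorizable $f$ such
that $M(s)f$ has a pole at $\frac12$, and let $S$ be a large finite set of
places. The Gindikin--Karpelevich formula~\cite{Lan} for
$\pi\boxtimes\chi^{-1}$ expresses $M(s)f$ as
    \[
    \frac{L^S(s,\pi_{0,E}\otimes\chi)\,L^S(2s,\pi_0,\wedge^2\otimes\xi)}
    {L^S(1+s,\pi_{0,E}\otimes\chi)\,L^S(1+2s,\pi_0,\wedge^2\otimes\xi)}
    \]
times the tensor product of $\bigotimes_{v\in S}M_v(s)f_v$ with the spherical
vector outside $S$.

An intertwining integral for tempered data converges when the real part of its
parameter is positive on the coroots involved, cf.~\cite[IV.2.1]{W2}
and~\cite[IV.4]{BW}. By~\eqref{eq:shape}, each $M_v(s)$ is thus holomorphic for
$\re s>\vartheta$. Again by~\eqref{eq:shape}, the Euler products in the
denominator converge absolutely near $s=\frac12$. So the numerator has a pole
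at $\frac12$.

Its first factor is holomorphic there, because $\pi_{0,E}$ is an isobaric sum
of unitary cuspidal representations~\cite{AC}. For the second factor, consider
    \[
    L^S(s,\pi_0\times(\pi_0\otimes\xi))
    =L^S(s,\pi_0,\wedge^2\otimes\xi)\,L^S(s,\pi_0,\Sym^2\otimes\xi).
    \]
At $s=1$ the left side has at most a simple pole~\cite{JS}, and neither factor
on the right vanishes~\cite{Sha}. So $L^S(s,\pi_0,\wedge^2\otimes\xi)$ has at
most a simple pole at $1$. We conclude that it has exactly a simple pole, and
that $L^S(\frac12,\pi_{0,E}\otimes\chi)\neq0$. By~\eqref{eq:shape} the local
factors at $S$ are finite and nonzero at these points.
\end{proof}

\subsection{Functoriality}
The following consequence of the theory of generic transfer does not involve
periods, and is taken as known in~\cite{XZ}. We recall how it follows from the
literature.

\begin{lemma}\label{lemma:symplectic}
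If $L(s,\pi_0,\wedge^2\otimes\xi)$ has a pole at $s=1$, then assertion (2) of
Theorem~\ref{thm:main} holds.
\end{lemma}

\begin{proof}
By~\cite{HS}, $\pi_0$ is the weak transfer of a globally generic cuspidal
representation $\rho$ of $\GSpin_{2n+1}(\bA)$ with central character
$\xi^{-1}$. Each $\rho_v$ has a parameter $\phi_v'$, with values in
$\GSp_{2n}(\C)$ and similitude $\xi_v^{-1}$, whose $L$- and $\epsilon$-factors
twisted by generic representations of $\GL_m(F_v)$ are the Langlands--Shahidi
factors of $\rho_v$. See~\cite{HK} for finite $v$ and~\cite{AS} for infinite
$v$. Let $\Pi$ be the irreducible admissible representation of $\GL_{2n}(\bA)$
with parameters $\phi_v'$.

Given $v$, fix a finite place $w\neq v$ and a Hecke character $\alpha$ that is
highly ramified at $w$. Let $\tau$ be a cuspidal representation of
$\GL_m(\bA)$, $m<2n$, unramified at $w$. Then
$L(s,\Pi\times(\tau\otimes\alpha))=L(s,\rho\times(\tau\otimes\alpha))$ is
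entire, is bounded in vertical strips and satisfies the functional
equation~\cite{AS}. The converse theorem~\cite[\S2]{CKPSS} gives an automorphic
representation that agrees with $\Pi$ outside $w$. It agrees with the cuspidal
representation $\pi_0$ almost everywhere, so it is $\pi_0$ by~\cite{JS}. Hence
$\phi_v=\phi_v'$.
\end{proof}

\section{Proof of the main theorem}

\subsection{$L$-functions and parameters}
Propositions~\ref{prop:pole} and~\ref{prop:L} prove part (1) of
Theorem~\ref{thm:main}, and Lemma~\ref{lemma:symplectic} then gives part (2).
We may now use these two parts over any number field and for any $n$.

\subsection{Root numbers}
Part (3) rests on two propositions, proved in
Subsection~\ref{subsec:local_orbits} and Section~\ref{sec:globalization}. In
both, $E_0/F_0$ is a quadratic extension of $p$-adic fields, $D_0\supset E_0$
is a quaternion algebra over $F_0$, and $\chi_0$ is a unitary character of
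$E_0^\times$.

\begin{prop}\label{prop:reduction}
Let $\delta_1\times\cdots\times\delta_k$ be a distinguished representation of
$\GL_n(D_0)$, with $\delta_i$ essentially square integrable. Suppose that the
multiset of exponents $e(\delta_i)$ lies in $(-\frac12,\frac12)$ and is
symmetric about $0$. Then the factors can be partitioned into pairs
$\{\delta,\delta^*\}$ and singletons, each singleton being a distinguished
square integrable representation of some $\GL_m(D_0)$.
\end{prop}

\begin{prop}\label{prop:globalization}
Let $\delta$ be a distinguished square integrable representation of
$\GL_n(D_0)$. There are data $(F,E,D,\chi,\pi)$ satisfying the hypotheses of
Theorem~\ref{thm:main}, and a place $v$ where they localize to
$(F_0,E_0,D_0,\chi_0,\delta)$, with the following properties.
\begin{enumerate}
\item If $D_0$ splits, so does $D$. Otherwise $D$ ramifies exactly at $v$ and
    at one place $v'$, which is inert and unramified in $E$.
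\item Every nonsplit place $w\neq v$ is finite, $\chi_w$ is unramified, and
    $\pi_w$ has a nonzero vector fixed by a maximal compact subgroup.
\end{enumerate}
\end{prop}

Let $v$ be a place of $F$, and $\psi_E$ a nontrivial character of $E_v/F_v$.
For a local parameter $\phi$, or a representation with parameter $\phi$, put
    \[
    \varepsilon(\phi)=\epsilon(\half,\phi|_{E_v}\otimes\chi_v,\psi_E).
    \]
Suppose that $\dim\phi=2m$ and $\det\phi=\xi_v^{-m}$. Write
$\psi_E(x)=\psi(\Tr\tau x)$ with $\overline{\tau}=-\tau$. The determinant of
$\phi|_{E_v}\otimes\chi_v$ takes the value
$\chi_v(-\tau^2)^{-m}\chi_v(\tau)^{2m}=\chi_v(-1)^m$ at $\tau$, and the
Langlands constant of $E_v/F_v$ has square $\eta_v(-1)$. Hence
    \begin{equation}\label{eq:conversion}
    \varepsilon(\phi)=\epsilon(\half,\phi\otimes\Ind_{E_v}^{F_v}\chi_v)\,
    \chi_v(-1)^m\,\eta_v(-1)^m ,
    \end{equation}
independently of $\psi_E$. So we have to prove that
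$\varepsilon(\pi_v)=(-1)^{r_v}$.

Recall the identity
$\epsilon(\frac12,\rho,\psi)\epsilon(\frac12,\rho^\vee,\psi^{-1})=1$. For any
$\phi$, the representation $\phi^*|_{E_v}\otimes\chi_v$ is the Galois conjugate
of the dual of $\phi|_{E_v}\otimes\chi_v$, and the conjugate of $\psi_E$ is
$\psi_E^{-1}$. Therefore
    \begin{equation}\label{eq:pair}
    \varepsilon(\phi\oplus\phi^*)=1 .
    \end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Suppose first that $v$ splits. Then $\chi_v=(\chi_1,\chi_2)$ and
$\psi_E=(\psi,\psi^{-1})$, and $\phi_v\otimes\chi_2$ is dual to
$\phi_v\otimes\chi_1$ by part (2). So $\varepsilon(\pi_v)=1$, while $r_v=2n$.

Now let $v$ be finite and nonsplit. By~\eqref{eq:shape} and part (2),
Proposition~\ref{prop:reduction} applies to $\pi_v$. A pair
$\{\delta,\delta^*\}$ contributes $1$ to $\varepsilon(\pi_v)$
by~\eqref{eq:pair}, and an even number to $r_v$. So it remains to prove the
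following local statement, for every $n$. If $\delta$ is a distinguished square
integrable representation of $\GL_n(D_0)$, then $\varepsilon(\delta)$ equals
$1$ when $D_0$ splits and $(-1)^n$ when it does not.

Change notation, and let $(F,E,D,\chi,\pi)$ and $v$ be given by
Proposition~\ref{prop:globalization}. By part (2), the dual of
$\pi_{0,E}\otimes\chi$ is its Galois conjugate, and so has the same
$L$-function. By part (1) this $L$-function is nonzero at $\frac12$. The
functional equation gives
    \begin{equation}\label{eq:product}
    \prod_w\varepsilon(\pi_w)=1 .
    \end{equation}
The split places contribute $1$, as we have seen. Let $w\neq v$ be nonsplit.
If $D_w$ splits, the factors of the spherical representation $\pi_w$ are
characters of $F_w^\times$. By Proposition~\ref{prop:reduction} they all occur
in pairs, so $\varepsilon(\pi_w)=1$.

If $w=v'$, the factors of $\pi_w$ are $n$ unramified characters
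$\alpha_i\circ\nu$ of $D_w^\times$. The parameter of $\alpha_i\circ\nu$ is that
of the Steinberg representation of $\GL_2$ twisted by $\alpha_i$. Since
$E_w/F_w$ is unramified, we may take $\psi_E$ of conductor $\fo_{E_w}$. With
$\varpi$ a uniformizer of $F_w$, we get
    \[
    \varepsilon(\pi_w)=\prod_{i=1}^n\big(-\alpha_i(\varpi^2)\chi_w(\varpi)\big)
    =(-1)^n(\omega_w\xi_w^n)(\varpi)=(-1)^n .
    \]
Now~\eqref{eq:product} gives the required value of $\varepsilon(\delta)$.
\end{proof}

\section{Analysis of the orbits}

\subsection{Isotropic subspaces}\label{subsec:global_orbits}

\begin{proof}[Proof of Lemma~\ref{lemma:orbits}]
The group $\bH_\gamma$ is the stabilizer in $\bH$ of the $j$-stable isotropic
subspace $L'=\gamma^{-1}L$. It preserves the alternating form
$b(x,y)=(\iota x,y)$ on $L'$. The radical $R=L'\cap(\iota L')^\perp$ of $b$ is
$j$-stable.

Suppose that $R=L'$. Then the image of $\iota L'$ in $L'^\perp/L'\simeq V_0$ is
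isotropic and $j$-stable. It is zero, because $j$ exchanges the two isotropic
lines of $V_0$. So $\iota L'=L'$, and $L'=X\oplus jX$ where $X=L'\cap W$ is an
isotropic subspace of dimension $n$ of the hermitian space $W$. By Witt's
theorem $\gamma\in\bP(F)\bH(F)$, contrary to assumption. Thus $R\neq L'$.

We will find an $F$-subgroup $S$ of $\U(W)$, unipotent or simply connected,
which is normal in the stabilizer of $L'$. Such a group lifts uniquely to a
normal subgroup of $\bH_\gamma$, and has no algebraic characters over $E$.
Hence $I_\gamma$ has an inner integral
    \begin{equation}\label{eq:inner}
    \int_{S(F)\bs S(\bA)}\varphi(u|_{L'})\rd u ,
    \end{equation}
where $\varphi$ lies in $\pi$ or $\pi^*$ and $\GL(L')$ is identified with $G$
by $\gamma$. It suffices to choose $S$ so that~\eqref{eq:inner} always
vanishes.

\emph{Case 1: $R=0$.} The subspace $L'\oplus\iota L'$ is nondegenerate. Let
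$S=\Sp(L',b)$, acting on this subspace by $x+\iota y\mapsto gx+\iota gy$ and
trivially on its orthogonal complement. It is normal, being the kernel of the
action of the stabilizer on that complement. The integral~\eqref{eq:inner} is
an $S(\bA)$-invariant linear form. At a finite place $w$ that splits in $E$,
the representations $\pi_w$ and $\pi_w^*$ are generic. A generic irreducible
representation of $\GL_{2n}(F_w)$ has no nonzero $\Sp_{2n}(F_w)$-invariant
linear form~\cite[Theorem~3.2.2]{HR}. So~\eqref{eq:inner} vanishes.

\emph{Case 2: $0\neq R\neq L'$.} The subspace $R'=R+\iota R$ is isotropic, and
$L'\subset R'^\perp$ and $L'\cap R'=R$. Let $S$ be the unipotent group of
elements of $\U(W)$ that stabilize $L'$ and act trivially on $R'$ and on
$R'^\perp/R'$. Restriction to $L'$ maps $S$ into the unipotent radical
$1+\Hom(L'/R,R)$ of a proper parabolic subgroup of $G$. If this map is onto,
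then~\eqref{eq:inner} vanishes by cuspidality.

Surjectivity may be checked over $E$. Write $L'=R\oplus L_1$. Then
$V_1=L_1\oplus\iota L_1$ is nondegenerate and orthogonal to $R'$. Extend a given
$A\in\Hom(L_1,R)$ to the endomorphism of $V$ that commutes with $\iota$ and
kills $V_1^\perp$. Its adjoint $A^*$ commutes with $\iota$, kills $R'^\perp$,
and has image in $V_1$. So $A-A^*$ lies in the Lie algebra of $\U(W)$, maps
each term of the flag $V\supset R'^\perp\supset R'\supset0$ into the next, and
agrees with $A$ on $L'$. Thus $\exp(A-A^*)$ lies in $S$ and restricts to $1+A$.
\end{proof}

\subsection{Grassmannians over a local field}\label{subsec:local_orbits}
In this subsection we drop the subscript $0$ from the local data. Let $\Delta$
be the division algebra in the Brauer class of $D$. Then $G=\GL(Y)$ for a
$\Delta$-vector space $Y$ with a commuting action of $E=F(\tau)$, where
$\tau^2\in F$. For an $E$-stable subspace $Y'$, let $H(Y')$ be the centralizer
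of $E$ in $\GL(Y')$.

Let $\delta$ be essentially square integrable. Its Jacquet module along the
stabilizer of a proper nonzero subspace is either zero or of the form
$\delta'\otimes\delta''$, where $\delta'$ belongs to the subspace, both factors
are essentially square integrable, and
    \begin{equation}\label{eq:casselman}
    e(\delta')>e(\delta).
    \end{equation}
See~\cite[\S9]{Zel} and~\cite[\S3]{Tad}.

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
We use induction on $k$, the case $k\le1$ being clear. Order the factors so
that $e=e(\delta_1)$ is the largest exponent. By symmetry $e\ge0$, and every
exponent is at least $-e$. Put $\rho=\delta_2\times\cdots\times\delta_k$. Then
$\delta_1\times\rho$ is a space of sections over the Grassmannian of subspaces
$U\subset Y$ of a fixed dimension.

Given $U$, put $U_0=U\cap\tau U$. Choose a complement $U_1$ of $U_0$ in $U$ and
an $E$-stable complement $U_2$ of $U+\tau U$ in $Y$, so that
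    \[
    Y=U_0\oplus U_1\oplus\tau U_1\oplus U_2 .
    \]
This shows that the $H$-orbit of $U$ is determined by $\dim U_0$, and that the
stabilizer is
    \[
    H_U=\big(H(U_0)\times\GL(U_1)\times H(U_2)\big)\ltimes N .
    \]
Here $\GL(U_1)$ acts diagonally on $U_1\oplus\tau U_1$, and $N$ is the
unipotent radical of the stabilizer in $H$ of the flag $U_0\subset U+\tau U$.

A $\Delta$-linear map $U_1\to U_0$ extends $E$-linearly to $U_1\oplus\tau U_1$,
and a $\Delta$-linear map $U_2\to\tau U_1$ lifts $E$-linearly to
$U_1\oplus\tau U_1$. So the image of $N$ in $\GL(U)\times\GL(Y/U)$ is the whole
unipotent radical of the stabilizer of $U_0$ and $\tau U_1$. Let $Q\subset G$
be the stabilizer of the flag $U_0\subset U\subset U+\tau U$. Between any two
of the spaces $U_0$, $U_1\oplus\tau U_1$ and $U_2$, the $E$-linear maps have
half the dimension of all $\Delta$-linear maps. Moreover $\GL(U_1)$ acts on
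$\Hom(\tau U_1,U_1)$ with trivial modulus. Hence $\delta_{H_U}=\delta_Q^{1/2}$
on $H_U$.

Filter $\delta_1\times\rho$ by the finitely many orbits and apply Frobenius
reciprocity. For some $U$ we obtain a nonzero linear form on the Jacquet module
of $\delta_1\otimes\rho$ with respect to
    \[
    \big(\GL(U_0)\times\GL(U_1)\big)\times\big(\GL(\tau U_1)\times\GL(U_2)\big),
    \]
which transforms under $H(U_0)\times\GL(U_1)\times H(U_2)$ by
$\chi^{-1}\otimes(\xi\circ\nu)^{-1}\otimes\chi^{-1}$.

Suppose that $U_0\neq0$. The center of $\GL(U_0)$ lies in $H(U_0)$, so it acts
by a unitary character. As $e\ge0$, this contradicts~\eqref{eq:casselman}
unless $U_1=0$. So $U_1=0$ and $e=0$, and both $\delta_1$ and $\rho$ are
distinguished. The induction hypothesis applies to $\rho$.

Suppose that $U_0=0$. By the geometric lemma~\cite{BZ}, the Jacquet module of
$\rho$ has a filtration with graded pieces
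$(\delta_2'\times\cdots\times\delta_k')\otimes(\delta_2''\times\cdots\times\delta_k'')$.
Here $\delta_i'\otimes\delta_i''$ is a Jacquet module of $\delta_i$, and either
factor may be absent. For one of these pieces, $\delta_1^*$ is a quotient of
the first product and the second product is distinguished. Comparing central
characters, we see that $-e$ is a weighted average of the $e(\delta_i')$. But
$e(\delta_i')\ge e(\delta_i)\ge-e$. So by~\eqref{eq:casselman} each
$\delta_i'$ that is present equals $\delta_i$. The first product is then
irreducible. Being essentially square integrable, it has only one factor. Thus
$\delta_i\simeq\delta_1^*$ for some $i\ge2$, and the product of the other
$k-2$ factors is distinguished. The induction hypothesis applies to it.
\end{proof}

\section{Globalization}\label{sec:globalization}

This section proves Proposition~\ref{prop:globalization}.

\subsection{Test functions}
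Choose a totally imaginary number field $F$ with a place $v$, and a quadratic
extension $E$, such that $E_v/F_v=E_0/F_0$. Choose $D$ as in assertion (1) of
the proposition; it contains $E$. The product of the unit groups at the finite
places of $E$ embeds as a compact subgroup of $E^\times\bs\bA_E^\times$. So
there is a unitary Hecke character $\chi$ that agrees with $\chi_0$ on the
units at $v$ and is unramified at the other finite places. After a twist by an
imaginary power of $\abs{\cdot}_E$ we have $\chi_v=\chi_0$. Put
$\omega=\xi^{-n}$.

Let $\Sigma$ be the set of unitary representations of $G(F_v)$ of the
form~\eqref{eq:shape} that have central character $\omega_v$ and are not
isomorphic to $\delta$. For a test function $f$ put
$f^*(g)=\overline{f(g^{-1})}$, and let $f^k$ be its $k$-th convolution power.
The next lemma is proved in Appendix~\ref{app:discrete}.

\begin{lemma}\label{lemma:test}
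There are $0<c<1$ and $f=f^*\in C_c^\infty(G(F_v))$ with the following
properties.
\begin{enumerate}
\item The spectrum of $\delta(f)$ lies in $[0,c]\cup\{1\}$, and that of
    $\rho(f)$ lies in $[0,c]$ for every $\rho\in\Sigma$.
\item The numbers $m_k=\int_{H(F_v)}f^k(h)\chi_v(h)^{-1}\rd h$, $k\ge1$, are
    real and have a positive lower bound.
\end{enumerate}
\end{lemma}

Fix two finite places $u$ and $u'$ that split in $E$. For $N\ge1$ define
$\Phi_N=\bigotimes_w\Phi_w\in C_c^\infty(G(\bA))$ as follows. Only the factor
at $u'$ depends on $N$.

\begin{itemize}
\item At $v$, take the idempotent of a compact open subgroup under which $f$ is
    bi-invariant.

\item At $u$, identify $G(F_u)$ with $\GL_{2n}(F_u)$ so that $H(F_u)$ consists
    of the matrices with $g_{ab}=0$ for $a-b$ odd. Let $I$ be the
    pro-unipotent radical of the standard Iwahori subgroup, and $\psi$ a
    nontrivial character of the residue field. Take the idempotent attached to
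    the character
    \[
    g\mapsto\psi(g_{12}+\cdots+g_{2n-1,2n}+\varpi^{-1}g_{2n,1})
    \]
    of $I$. This character is trivial on $I\cap H(F_u)$. Every irreducible
    representation containing it is supercuspidal~\cite{KL}.

\item At $u'$, let $J_N$ be the group of elements of $\GL_{2n}(\fo_{u'})$ that
    are congruent modulo $\varpi^N$ to an element of
    $H(F_{u'})\cap\GL_{2n}(\fo_{u'})$. Take $\vol(J_N)^{-1/2}\id_{J_N}$.

\item At the other finite places, take the characteristic function of a
    maximal compact subgroup.

\item At an infinite place, take a nonnegative function that is positive at $1$
    and has small support.
\end{itemize}

Put $\Psi_{N,k}=\Phi_N*f^k*\Phi_N^*$ for $k\ge1$, and
$\Psi_{N,0}=\Phi_N*\Phi_N^*$. The factor of these functions at $u'$ is
$\id_{J_N}$. The groups $J_N$ decrease to $J_1\cap H(F_{u'})$, and in
particular the restriction of $\Psi_{N,k}$ to $H(\bA)$ does not depend on $N$.
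By our choices,
    \begin{equation}\label{eq:identity_term}
    \int_{H(\bA)}\Psi_{N,k}(h)\chi(h)^{-1}\rd h=\kappa\,m_k\qquad(k\ge1),
    \end{equation}
where $\kappa\neq0$ is independent of $N$ and $k$.

\subsection{Proof of Proposition~\ref{prop:globalization}}
Let $R$ be the regular representation on $L^2(G(F)\bs G(\bA),\omega)$. The
operator $R(\Psi)$ has kernel
    \[
    K_\Psi(x,y)=\int_{Z(F)\bs Z(\bA)}\sum_{\gamma\in G(F)}
    \Psi(x^{-1}\gamma zy)\,\omega(z)\rd z .
    \]
Let $\cL$ be the closed span of the cuspidal representations $\pi$ that are
supercuspidal at $u$. It contains the image of the projection $R(\Phi_u)$. For
each such $\pi$ the transfer $\pi_0$ is supercuspidal at $u$, hence cuspidal,
and so $\pi_v\in\Sigma\cup\{\delta\}$. By Lemma~\ref{lemma:test}, on $\cL$ we
have
    \begin{equation}\label{eq:gap}
    \aabs{R(f)^{k+1}-R(f)^k}\le c^k ,
    \end{equation}
and $R(f)^k$ converges to a projection with image in the $\delta$-isotypic part
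of $\cL$.

Suppose that the proposition fails. Then $P_\chi\circ R(\Phi_N)$ vanishes on
every $\pi\subset\cL$ with $\pi_v\simeq\delta$. This linear form is continuous
on $\cL$, because $R(\Phi_N)$ maps the cuspidal spectrum continuously into the
bounded functions and $[H]$ has finite volume. So it vanishes on the
$\delta$-isotypic part of $\cL$.

Choose a compact set $\Omega\ni1$ such that, for all $N$, the function
$\Psi_{N,0}$ is supported in $\Omega$ and $\Psi_{N,k}$ is supported in
$\Omega^k$ for $k\ge1$. Let $C_0\subset C_1\subset\cdots$ be the compact
subsets of $[H]$ given by Lemma~\ref{lemma:kernel}. Define
    \[
    \theta_{N,k}=\int_{C_k}K_{\Phi_N^*}(\cdot,h)\overline{\chi(h)}\rd h ,
    \qquad\text{so that}\qquad
    \langle\varphi,\theta_{N,k}\rangle=\int_{C_k}(R(\Phi_N)\varphi)(h)\chi(h)\rd h .
    \]
These vectors are fixed by $R(\Phi_u)$, so they lie in $\cL$. By
Lemma~\ref{lemma:kernel}(2),
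    \begin{equation}\label{eq:norm}
    \aabs{\theta_{N,k}}^2\le\iint_{C_k\times C_k}\abs{K_{\Psi_{N,0}}}
    \ll(k+1)^{2n-2}
    \end{equation}
uniformly in $N$. For $k\ge1$ consider
    \begin{equation}\label{eq:b}
    b_{N,k}=P_\chi\big(R(\Phi_N)R(f)^k\theta_{N,0}\big)
    =\int_{[H]}\int_{C_0}K_{\Psi_{N,k}}(h,h')\chi(h)\overline{\chi(h')}\rd h'\rd h .
    \end{equation}
We let $k$ and $N$ tend to infinity in the two possible orders.

For fixed $N$, our assumption gives $b_{N,k}\to0$ as $k\to\infty$. The
convergence is uniform in $N$. Indeed, by Lemma~\ref{lemma:kernel}(1) the outer
integral in~\eqref{eq:b} may be restricted to $C_l$ for any $l\ge k$. So
by~\eqref{eq:gap} and~\eqref{eq:norm},
    \begin{equation}\label{eq:increment}
    \abs{b_{N,k+1}-b_{N,k}}
    =\big|\big\langle(R(f)^{k+1}-R(f)^k)\theta_{N,0},\,\theta_{N,k+1}\big\rangle\big|
    \ll c^kk^{n-1},
    \end{equation}
and therefore $\abs{b_{N,k}}\ll\sum_{l\ge k}c^ll^{n-1}$, with constants
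independent of $N$.

Now fix $k$. The integral~\eqref{eq:b} is over a compact set, and only finitely
many $\gamma$ modulo $Z(F)$ contribute to the kernel there, independently of
$N$. If $\gamma\notin H(F)$, the component of $h^{-1}\gamma zh'$ at $u'$ is not
in $H(F_{u'})$, so it lies outside $J_N$ for $N$ large. By dominated
convergence only the terms with $\gamma\in H(F)$ survive as $N\to\infty$.
Unfolding them and using~\eqref{eq:identity_term}, we get
    \[
    \lim_{N\to\infty}b_{N,k}=\vol(C_0)\,\kappa\,m_k .
    \]
The uniform bound now shows that $m_k\to0$. This contradicts
Lemma~\ref{lemma:test}(2), and the proposition follows. \qed

\appendix

\section{Two estimates}

On $\bG/\bZ$ and on $G/Z$ we use height functions $\aabs{\cdot}$ as
in~\cite[I.2.2]{MW}. They satisfy $\aabs{gg'}\ll\aabs{g}\aabs{g'}$ and
$\aabs{g^{-1}}=\aabs{g}$.

\begin{lemma}\label{lemma:bounded}
For $\re s$ large, $\sum_{\gamma\in\bP(F)\bs\bG(F)}\abs{\Theta_s(\gamma g)}$ is
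a bounded function of $g\in\bG(\bA)$.
\end{lemma}

\begin{proof}
Put $\Gamma=(\bG/\bZ)(F)$. The number of points of $\Gamma$ of bounded height
grows polynomially in the bound, so we can fix $B$ with
$\sum_{\gamma\in\Gamma}\aabs{\gamma}^{-B}<\infty$. Cusp forms decrease rapidly
on Siegel sets of $G$. Also, for $\re s$ large, $\Theta_s$ decays like any
prescribed power of $\min(t,t^{-1})$. So for such $s$, reduction theory for
$\bP$ gives in each coset $\bP(F)g$ an element $g'$ with
$\abs{\Theta_s(g)}\ll\aabs{g'}^{-2B}$. Our sum is therefore
$\ll\sum_{\gamma\in\Gamma}\aabs{\gamma g}^{-2B}$. Translating $g$ by $\Gamma$,
we may assume that $\aabs{g}\le2\aabs{\gamma g}$ for all $\gamma\in\Gamma$.
Then $\aabs{\gamma}\ll\aabs{\gamma g}\aabs{g}\ll\aabs{\gamma g}^2$, and the
lemma follows.
\end{proof}

\begin{lemma}\label{lemma:kernel}
Let $\Omega\subset G(\bA)$ be a compact set containing $1$. There are compact
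subsets $C_0\subset C_1\subset\cdots$ of $[H]$, of positive volume, with the
following properties.
\begin{enumerate}
\item If $k\ge1$, $\Psi$ is supported in $\Omega^k$ and $h'\in C_0$, then
    $K_\Psi(h,h')=0$ for all $h\in[H]$ outside $C_k$.
\item If $\Psi$ is supported in $\Omega$, then
    $\iint_{C_k\times C_k}\abs{K_\Psi}\ll(k+1)^{2n-2}\sup\abs{\Psi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $[H]$ is covered by a Siegel set of elements $h=pax$. Here $p$ lies
in a compact subset of the Borel subgroup of $H(\bA)$, $x$ lies in a maximal
compact subgroup, and $a=\mathrm{diag}(a_1,\dots,a_n)$ has positive real
entries with $a_n=1$ and $a_i/a_{i+1}$ bounded below. The elements $a^{-1}h$
stay in a compact set. The measure is $J(a)^{-1}\rd p\rd a\rd x$, where
$J(a)=\prod_{i<l}(a_i/a_l)^{[E:\Q]}$. Let $C_k$ be the image of the part where
$\log a_1\le B(k+1)$, for a large constant $B$.

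Suppose that $K_\Psi(h,h')\neq0$ in (1). Then $\log\aabs{\gamma a}\ll k$ for
some $\gamma\in G(F)$, up to an additive error $\log\aabs{a'}+O(1)$, where
$h'=p'a'x'$. To make this error independent of $B$, we shrink $C_0$ to a fixed
compact subset of positive volume. Since $a$ lies in a Siegel set of $G$, we
have $\aabs{a}\ll\aabs{\gamma a}$ by~\cite[I.2.2]{MW}. So $\log a_1\ll k$, which
proves (1) when $B$ is large.

For (2) assume that $\abs{\Psi}\le1$. Taking reduced norms shows that the
variable $z$ in $K_\Psi(h,h')$ is confined to a set of bounded volume. For each
$z$, the number of contributing $\gamma$ is at most the number of points of
$G(F)$ in $h\Omega\Omega^{-1}h^{-1}$. The $(i,l)$ entry of such a point lies in
a fixed lattice in $D\otimes_\Q\R$ and has size $O(a_i/a_l)$. As
$\dim_\Q D=2[E:\Q]$, we get $K_\Psi(h,h')\ll J(a)^2$. In the same way
$K_\Psi(h,h')\ll J(a')^2$, and hence
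    \[
    K_\Psi(h,h')\ll J(a)J(a').
    \]
This cancels the density of the measure. The range of $a$ has volume
$O((k+1)^{n-1})$, as does that of $a'$, and (2) follows.
\end{proof}

\section{Square integrable representations}\label{app:discrete}

This appendix proves Lemma~\ref{lemma:test}. We omit $v$ from the notation, and
write $G$, $H$ and $Z$ for the groups of $F_v$-points. Fix a nonzero
$\ell\in\Hom_H(\delta,\chi^{-1})$.

\subsection{Relative matrix coefficients}
For trivial $\chi$ the next lemma is due to Kato and Takano~\cite{KT}.

\begin{lemma}\label{lemma:L2}
For every smooth vector $x\in\delta$, the function
$g\mapsto\abs{\ell(\delta(g)x)}$ is square integrable on $H\bs G$.
\end{lemma}

\begin{proof}
The group $H$ is the fixed group of an involution $\theta$ of $G$. By the polar
decomposition~\cite{BO} we have $G=\bigcup_AHA\Omega$, where $\Omega$ is compact
and $A$ runs over finitely many split tori on which $\theta$ acts by inversion.
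The finitely many vectors in $\delta(\Omega)x$ are fixed by a compact open
subgroup $K_1$.

The roots of $A$ divide it into finitely many closed chambers. For each chamber
there are a parabolic subgroup $Q$, with Levi factor the centralizer of $A$,
and a compact open subgroup $Q_0\subset Q$, such that $a^{-1}Q_0a\subset K_1$
for all $a$ in the chamber. Since $\theta(Q)$ is opposite to $Q$, the Lie
algebras of $H$ and $Q$ span that of $G$. So $\ker(\chi|_H)\,Q_0$ is a
neighbourhood of $1$. Choose a compact open subgroup $K_2$ contained in all
these neighbourhoods.

Then $\ell(\delta(kg)x)=\ell(\delta(g)x)$ for $k\in K_2$ and
$g\in\bigcup_AA\Omega$. So on the open set $X=\bigcup_AZK_2A\Omega$ we may
replace $\ell$ by its average over $K_2$, which is a smooth linear form. Thus
$\ell(\delta(g)x)$ agrees on $X$ with an ordinary matrix coefficient of
$\delta$. As $HX=G$ and $X$ is stable under $Z(K_2\cap H)$,
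    \[
    \int_{H\bs G}\abs{\ell(\delta(g)x)}^2\rd g
    \ll\int_{Z\bs X}\abs{\ell(\delta(g)x)}^2\rd g<\infty .\qedhere
    \]
\end{proof}

\subsection{Isolation}

\begin{lemma}\label{lemma:isolation}
There is an $f_0\in C_c^\infty(G)$ with
$\aabs{\delta(f_0)}>\sup_{\rho\in\Sigma}\aabs{\rho(f_0)}$.
\end{lemma}

\begin{proof}
Otherwise $\delta$ is weakly contained in $\Sigma$, so it is a limit of a
sequence $\rho_l\in\Sigma$ in the unitary dual. In particular
    \begin{equation}\label{eq:fell}
    \liminf_l\aabs{\rho_l(f)}\ge\aabs{\delta(f)},\qquad f\in C_c^\infty(G),
    \end{equation}
cf.~\cite[\S\S3.3--3.4]{Dix}. So for $l$ large the $\rho_l$ have nonzero
vectors fixed by one compact open subgroup. Up to unramified twist, a Levi
subgroup has only finitely many square integrable representations of given
level~\cite[VIII.1.2]{W2}. Passing to a subsequence, we may write
    \[
    \rho_l=\delta_1\abs{\nu}^{s_{1,l}}\times\cdots\times\delta_k\abs{\nu}^{s_{k,l}}
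    \]
with fixed unitary $\delta_i$ and with $s_{i,l}\to s_i$. The representation
$\rho$ defined by the $s_i$ is irreducible, because
$\abs{\re s_i}\le\vartheta<\frac12$.

If $\rho\not\simeq\delta$, choose $f$ with $\rho(f)=0$ and $\delta(f)\neq0$.
Then $\aabs{\rho_l(f)}^2\le\Tr\rho_l(f^**f)\to\Tr\rho(f^**f)=0$,
contradicting~\eqref{eq:fell}. So $\rho\simeq\delta$ and $k=1$. The $\rho_l$
are then twists of $\delta$ by unramified characters tending to $1$, and they
have the central character of $\delta$. Hence $\rho_l\simeq\delta$ for $l$
large, contrary to the definition of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:test}]
Let $f$ be the positive multiple of $f_0^**f_0$ with $\aabs{\delta(f)}=1$. The
operator $\delta(f)$ is positive and of finite rank, so assertion (1) holds for
some $c<1$, and $\delta(f)x=x$ for some smooth $x\neq0$. The translates of $x$
span $\delta$. So after translating $x$ and conjugating $f$ accordingly, we may
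assume that $\ell(x)\neq0$.

Let $\cX$ be the Hilbert space of functions $\varphi$ on $G$ that satisfy
$\varphi(hg)=\chi(h)^{-1}\varphi(g)$ and are square integrable on $H\bs G$. The
group $G$ acts unitarily on $\cX$ by right translation, and $f$ acts by a
positive operator $\cX(f)$. By Lemma~\ref{lemma:L2}, the function
$\varphi_1(g)=\ell(\delta(g)x)$ lies in $\cX$. It is fixed by $\cX(f)$.

Let $e_K$ be the idempotent of a compact open subgroup $K$ under which $f$ is
bi-invariant, and put $\varphi_0(g)=\int_He_K(hg)\chi(h)\rd h$. Then
$\langle\varphi,\varphi_0\rangle=\varphi(1)$ for every $K$-fixed
$\varphi\in\cX$. The spectral theorem now gives
    \[
    m_k=\langle\cX(f)^k\varphi_0,\varphi_0\rangle
    \ge\frac{\abs{\langle\varphi_1,\varphi_0\rangle}^2}{\aabs{\varphi_1}^2}
    =\frac{\abs{\ell(x)}^2}{\aabs{\varphi_1}^2}>0 ,
    \]
which is assertion (2).
\end{proof}

\end{document}
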